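# The Conservative Partially Hyperbolic Dichotomy: A Short Proof without Periodic Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz, Yang and Zhang proved that a conservative partially hyperbolic diffeomorphism is Anosov or has a nonhyperbolic ergodic measure, provided that it is homotopic to Anosov on the three-torus, close to the time-one map of a geodesic flow, or an accessible skew product with circle fibers. We give a short proof. The measures come from orbits with bounded center Birkhoff sums, built directly in an unstable leaf. The only obstruction is an unstable lamination with uniformly expanding center. By Baire's theorem, such a lamination is the whole manifold once it meets every center leaf. This settles the last two classes together. On the torus we add an argument based on the intermediate value theorem. We also recover their general criterion for nonhyperbolic measures, including full support.

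## 1. Introduction

### 1.1. The question and the results

The question behind this paper is:

> *Must a conservative partially hyperbolic diffeomorphism that is not Anosov have an ergodic measure with a zero Lyapunov exponent?*

Díaz, Yang and Zhang [DYZ] answered it affirmatively for three classes with one-dimensional center:

- diffeomorphisms of $\mathbb T^3$ homotopic to Anosov;
- perturbations of the time-one map of the geodesic flow of a negatively curved surface;
- accessible, dynamically coherent skew products with circle fibers.

We reprove these results as Theorems A, B and C. For skew products we need less regularity and no hypothesis on the base. Theorem D contains their general criterion [DYZ, Theorem E], which does not assume that volume is preserved. We do not treat their supplementary Corollary F and Theorem G.

### 1.2. Context

A nonhyperbolic system may have only hyperbolic ergodic measures [CLR], so zero exponents have to be constructed. There are two main methods. One takes limits of periodic orbits [GIKN]. The other follows a single orbit that alternates between center expansion and center contraction; these are the flip-flop families of [BBD, BDB].

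The proof in [DYZ] uses the first method, together with Liao's shadowing lemma and Yang's theorem on mostly expanding centers [Yan]. It reduces the problem to unstable laminations with expanding center, and then studies each class separately:

- Skew products require a description of the measures of maximal entropy.
- Time-one maps require a strong form of accessibility and a counting theorem of Crovisier and Poletti.
- The torus requires the theorem of Avila, Crovisier and Wilkinson on $s$-transverse laminations [ACW], and an announced theorem of these authors with Eskin, Potrie and Zhang [DYZ, Section 5.1].

More recently, Crovisier and Potrie [CP] proved that both strong foliations are minimal for a $C^1$-open and dense set of non-Anosov conservative systems with one-dimensional center. The dichotomy, however, concerns every map in each class.

### 1.3. Approach and ingredients

We keep the reduction of [DYZ] and replace the arguments before and after it.

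To construct measures, we use the flip-flop idea of [BBD] on unstable disks. Bounded distortion turns it into one rule: decrease the Birkhoff sum when it is positive, and increase it when it is negative. For full support we insert sparse detours, as in [BDB].

The main geometric simplification is Lemma 4.3(2): a center-expanding lamination that meets every center leaf is the whole manifold. It replaces the separate analyses of skew products and time-one maps. It also covers the torus when the semiconjugacy straightens an unstable leaf of the lamination.

In the remaining case the leaves cross their translates, and the crossings add points to a center arc one at a time. The alternative between straightness and crossing is the one announced by Avila, Crovisier, Eskin, Potrie, Wilkinson and Zhang; a related argument on planar curves appears in [HS]. Adding points by crossings is the topological drift idea of [ACW]. We prove the cases we need from scratch, in Lemmas 5.4 and 5.6.

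Apart from standard invariant manifold theory, we quote only the published Theorems 3.1, 4.1, 5.1 and 6.1. The deepest is the ergodicity of volume, which [DYZ] also uses.

Section 2 contains the statements. Theorem D is proved in Section 3, and the reduction in Section 4. Theorem A is proved in Section 5, and Theorems B and C in Section 6.

## 2. Statements of the main results

### 2.1. Preliminaries

Let $M$ be a closed connected Riemannian manifold and $f$ a $C^{1+\alpha}$ diffeomorphism of $M$. A compact invariant set is *partially hyperbolic* if it has a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ into nontrivial bundles such that, at every point and for all $n\ge0$,
$$
\|Df^n|_{E^s}\|\le C\sigma^n\min\{1,\|Df^n|_{E^c}\|\},\qquad
\|Df^{-n}|_{E^u}\|\le C\sigma^n\min\{1,\|Df^{-n}|_{E^c}\|\},
$$
for some constants $C\ge1$ and $0<\sigma<1$. We always assume $\dim E^c=1$. "Stable" and "unstable" leaves are the strong ones, $\mathcal F^s$ and $\mathcal F^u$, and $d^u$ is the distance in an unstable leaf.

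The bundles are Hölder continuous, and hence so is
$$
\varphi=\log\|Df|_{E^c}\|.
$$
Put $\varphi_n=\sum_{i=0}^{n-1}\varphi\circ f^i$ and $\|\varphi\|=\sup|\varphi|$. The *center exponent* of an ergodic measure $\mu$ is $\lambda^c(\mu)=\int\varphi\,d\mu$. The measure is *nonhyperbolic* if $\lambda^c(\mu)=0$.

We write $f\in\mathrm{PH}_{\mathrm{Leb}}(M)$ if all of $M$ is partially hyperbolic and $f$ preserves a smooth volume $\mathrm{Leb}$. Such an $f$ is *accessible* if any two points are joined by a finite chain of stable and unstable arcs. It is *dynamically coherent* if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations. Their leaves, the $cs$-leaves and $cu$-leaves, intersect along the center foliation. Each $cu$-leaf is subfoliated by center leaves and by unstable leaves, and similarly for $cs$-leaves.

### 2.2. Main results

**Theorem A.** *If $f\in\mathrm{PH}_{\mathrm{Leb}}(\mathbb T^3)$ is homotopic to a linear Anosov diffeomorphism, then $f$ is Anosov or has a nonhyperbolic ergodic measure.*

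**Theorem B.** *Let $X_1$ be the time-one map of the geodesic flow of a closed negatively curved surface. Every volume-preserving $C^{1+\alpha}$ diffeomorphism that is sufficiently $C^1$-close to $X_1$ has a nonhyperbolic ergodic measure.*

**Theorem C.** *Let $f\in\mathrm{PH}_{\mathrm{Leb}}(M)$ be accessible and dynamically coherent, with center leaves forming a circle bundle. Then $f$ has a nonhyperbolic ergodic measure.*

In [DYZ], Theorem C also assumes that $f$ is $C^2$ and that the base is a torus. Their Corollary D on nilmanifolds is a special case of it.

### 2.3. A criterion for nonhyperbolic measures

A *$u$-lamination* is a nonempty, compact, invariant, partially hyperbolic set that is a union of unstable leaves. It is *$f$-minimal* if it contains no smaller $u$-lamination. This holds, in particular, if each of its leaves is dense in it. By Zorn's lemma, every $u$-lamination contains an $f$-minimal one.

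A *$u$-Gibbs state* is an invariant probability whose conditional measures on unstable leaves are absolutely continuous. A $u$-lamination is *mostly expanding* if every ergodic $u$-Gibbs state on it has positive center exponent.

**Theorem D.** *Let $\Lambda$ be an $f$-minimal, mostly expanding $u$-lamination. Suppose that it carries an ergodic measure with negative center exponent, for instance a periodic one. Then:*

1. *Some $z\in\Lambda$ satisfies $\sup_n|\varphi_n(z)|<\infty$, and every ergodic measure on $\omega(z)$ is nonhyperbolic.*
2. *There is a nonhyperbolic ergodic measure whose support is $\Lambda$.*

Theorems A, B and C use only part (1).

## 3. Constructing nonhyperbolic measures: Proof of Theorem D

### 3.1. Both signs occur in every unstable disk

**Theorem 3.1** ([PeSi], [BDV, Section 11.2], [PuSh]).

1. *Let $m_D$ be the normalized volume of an unstable disk $D$ in a $u$-lamination. Every accumulation point of $\frac1n\sum_{i<n}f^i_*m_D$ is a $u$-Gibbs state. Almost every ergodic component of a $u$-Gibbs state is a $u$-Gibbs state.*
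2. *The generic points of an ergodic $u$-Gibbs state with negative center exponent form a set of positive volume.*

For the rest of this section, $\Lambda$ is as in Theorem D.

**Lemma 3.2.** *Let $D\subset\Lambda$ be a ball in an unstable leaf.*

1. *For every $N$, the set $\bigcup_{n\ge N}f^n(D)$ is dense in $\Lambda$.*
2. *The numbers $\varphi_n(y)$, with $y\in D$ and $n\ge1$, are unbounded above and unbounded below.*

*Proof.* Let $x$ be the center of $D$. The set $f^n(D)$ contains an unstable ball about $f^n(x)$ whose radius tends to infinity. Hence these sets accumulate on the whole unstable leaf of every point of $\omega(x)$. The closure of the union of these leaves is a $u$-lamination, so it is $\Lambda$. This proves (1).

If the numbers in (2) were bounded above, Theorem 3.1(1) would give an ergodic $u$-Gibbs state on $\Lambda$ with $\lambda^c\le0$. This is excluded.

Let $p$ be typical for an ergodic measure $\nu$ on $\Lambda$ with $\lambda^c(\nu)<0$. Its Pesin local stable manifold $W$ is tangent to $E^s\oplus E^c$ at $p$. So each unstable leaf of $\Lambda$ passing near $p$ crosses $W$ nearby. By (1), applied to a smaller concentric ball, some iterate of a point $y\in D$ lies in $W$. Then $\varphi_n(y)/n\to\lambda^c(\nu)<0$. ∎

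### 3.2. Bounded sums: proof of part (1)

Put $R=C/(1-\sigma)$. Since $\varphi$ is Hölder and $f^{-1}$ contracts unstable leaves exponentially, there is $K$ such that
$$
|\varphi_n(f^{-n}x)-\varphi_n(f^{-n}y)|\le K
\quad\text{for all } x\in\Lambda,\ d^u(x,y)\le R,\ n\ge0. \tag{3.1}
$$

A *move* from $x\in\Lambda$ is a pair $(y,n)$ with $d^u(x,y)<1$ and $n\ge1$. It has *length* $n$ and *gain* $\varphi_n(y)$, and it *ends* at $f^n(y)$.

Consider successive moves $(y_i,n_i)$ from $x_i$, where $x_{i+1}=f^{n_i}(y_i)$ and $i\ge0$. Set
$$
t_i=n_0+\dots+n_{i-1},\qquad z_i=f^{-t_i}(x_i),\qquad a_i=\varphi_{t_i}(z_i).
$$
We call $a_i$ the *balance*. It depends only on the first $i$ moves, and $a_0=0$.

Since $z_{k+1}=f^{-t_k}(y_k)$, we have $d^u(f^{t_i}z_k,f^{t_i}z_{k+1})\le C\sigma^{k-i}$ for $k\ge i$. Thus $z_k$ converges to a point $z\in\Lambda$ with
$$
d^u(f^{t_i}z,x_i)\le R\quad\text{for all } i. \tag{3.2}
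$$
By (3.1),
$$
|\varphi_{t_i}(z)-a_i|\le K,\qquad |a_{i+1}-a_i-\varphi_{n_i}(y_i)|\le K. \tag{3.3}
$$

By Lemma 3.2, every $x\in\Lambda$ has a move with gain $>K+1$ and a move with gain $<-K-1$. Unstable balls vary continuously, so nearby points have such moves with the same lengths. By compactness, the lengths can be bounded by a constant $N$.

A *correction* is such a move, taken with negative gain if $a_i\ge0$ and with positive gain otherwise. Put $B=N\|\varphi\|+K$. By (3.3), a correction gives
$$
|a_{i+1}|\le\max\{|a_i|-1,\,B\}. \tag{3.4}
$$

Now use only corrections. Then $|a_i|\le B$ for all $i$. By (3.3) and $n_i\le N$, we get $|\varphi_n(z)|\le2B$ for all $n$. Hence $|\varphi_n|\le4B$ on $\omega(z)$, and every ergodic measure on this compact invariant set has zero center exponent. ∎

### 3.3. Full support: proof of part (2)

Let $(p_j)_{j\ge1}$ list a countable dense subset of $\Lambda$, each point infinitely often. A *stage of type $j$* starts with balance in $[-B,B]$ and has two parts:

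- one move $(y,n)$ with $n\ge j$ and $d(f^{n-j}y,p_j)<1/j$;
- corrections, until the balance is again in $[-B,B]$.

By Lemma 3.2(1) and compactness, the first move can be chosen with length bounded in terms of $j$. By (3.3) and (3.4), the number of corrections is then also bounded in terms of $j$. So the stage lasts between $j$ and $\ell_j$ iterates, for some increasing sequence $(\ell_j)$. By (3.2), during this stage the orbit of the limit point $z$ comes within $\varepsilon_j=1/j+CR\sigma^j$ of $p_j$.

Let $m_1=1$. For $j\ge2$, choose a multiple $m_j$ of $m_{j-1}$ with $m_j\ge2^j\max\{m_{j-1},\ell_j\}$. Give the $k$-th stage the type $\max\{j:m_j\text{ divides }k\}$. If this stage ends at time $s_k$, with $s_0=0$, then
$$
s_k\le k\sum_j\ell_j/m_j\le(\ell_1+1)k,\qquad |\varphi_{s_k}(z)|\le B+K. \tag{3.5}
$$

Call $k\ge0$ *good* if, for every $j$, the first multiple of $m_j$ greater than $k$ is not a multiple of $m_{j+1}$. For a given $j$, this fails exactly on the last $m_j$ residues modulo $m_{j+1}$. Since $\sum_j m_j/m_{j+1}\le1/2$, at least half of every initial segment $\{0,\dots,k_0-1\}$ is good.

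After a good $k$, for every $j$, a stage of type $j$ occurs within $m_j$ stages and before any stage of higher type. Therefore $f^{s_k}(z)$ belongs to the compact set $Q$ of points $w\in\Lambda$ with the following property: for every $j$ there are $0\le n,n'\le m_j\ell_j$ such that
$$
d(f^nw,p_j)\le\varepsilon_j,\qquad n'\ge j,\qquad |\varphi_{n'}(w)|\le2(B+K).
$$

By (3.5), the orbit of $z$ visits $Q$ with positive upper frequency. Thus some limit of its empirical measures gives positive mass to $Q$, and so does some ergodic component $\nu$ of that limit. Choose a $\nu$-generic point $w\in Q\cap\operatorname{supp}\nu$. Its orbit is dense in $\Lambda$, so $\operatorname{supp}\nu=\Lambda$. Its sums are bounded along a subsequence, so $\lambda^c(\nu)=0$. ∎

## 4. Center-expanding laminations versus nonhyperbolic measures

### 4.1. The reduction

**Theorem 4.1.** *Volume is ergodic for $f\in\mathrm{PH}_{\mathrm{Leb}}(M)$ in each of these cases:*

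- *$f$ is accessible* [BW, Bro];
- *$M=\mathbb T^3$ and $f$ is homotopic to a linear Anosov diffeomorphism* [GS].

A $u$-lamination is *center-expanding* if $\varphi_N>0$ on it for some $N\ge1$. If $M$ itself is center-expanding, then $f$ is Anosov.

**Proposition 4.2** (compare [DYZ, Proposition 4.1]). *Let $f\in\mathrm{PH}_{\mathrm{Leb}}(M)$ have ergodic volume and no nonhyperbolic ergodic measure. Then $f$ or $f^{-1}$ has a center-expanding $u$-lamination.*

*Proof.* Inverting $f$ if necessary, assume $\lambda^c(\mathrm{Leb})>0$. No ergodic $u$-Gibbs state has zero center exponent, by hypothesis. One with negative exponent would equal $\mathrm{Leb}$, by Theorem 3.1(2) and ergodicity, which is impossible. So every $u$-lamination is mostly expanding.

Let $\Lambda$ be an $f$-minimal one. By Theorem D(1), no ergodic measure on $\Lambda$ has negative center exponent. Thus $\int\varphi\,d\mu>0$ for every invariant probability $\mu$ on $\Lambda$.

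If for every $n$ there were $x_n\in\Lambda$ with $\varphi_n(x_n)\le0$, a limit of the measures $\frac1n\sum_{i<n}\delta_{f^ix_n}$ would violate this inequality. Hence $\Lambda$ is center-expanding. ∎

### 4.2. Two ways to fill the manifold

Suppose that $f$ is dynamically coherent and that $\Lambda$ is a center-expanding $u$-lamination. For some $N$, the map $Df^{-N}$ uniformly contracts $E^c$ on a neighborhood of $\Lambda$. Write $|J|$ for the length of an arc $J$. By induction, there are $\delta,C_1>0$ and $\kappa<1$ such that every center arc $J$ meeting $\Lambda$ with $|J|\le\delta$ satisfies
$$
|f^{-n}J|\le C_1\kappa^n|J|\quad\text{for all } n\ge0. \tag{4.1}
$$

**Lemma 4.3.** *Let $f\in\mathrm{PH}_{\mathrm{Leb}}(M)$ be dynamically coherent, with ergodic volume.*

1. *A compact invariant set that contains a nonempty open subset of a $cu$-leaf is $M$.*
2. *A center-expanding $u$-lamination $\Lambda$ that meets every center leaf is $M$.*

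*Proof.* Almost every point $x$ satisfies $\alpha(x)=\omega(x)=M$. So a compact invariant set that attracts a nonempty open set, in the future or in the past, is $M$.

For (1), the stable leaves through an open subset of a $cu$-leaf fill such an open set. (This is the argument used in [ACW, DYZ].)

For (2), let $\hat M\to M$ be the double cover formed by the unit vectors of $E^c$, and let $\hat\Lambda$ be the preimage of $\Lambda$. Motion at unit speed along center leaves defines a continuous flow $\psi_t$ on $\hat M$. The set $Z=\bigcup_{0\le t\le\delta}\psi_t(\hat\Lambda)$ is compact. Since $\Lambda$ meets every center leaf,
$$
\hat M=\bigcup_{k\in\mathbb Z}\psi_{k\delta}(Z).
$$
By Baire's theorem one of these sets has interior, and hence so does $Z$. The projection of $Z$ to $M$ has interior too. By (4.1), it is attracted to $\Lambda$ in the past. ∎

## 5. The three-torus: Proof of Theorem A

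### 5.1. Linear coordinates

We use the flat metric, and keep the same notation for the lifts to $\mathbb R^3$ of maps, foliations and invariant sets.

**Theorem 5.1** ([Fra, Pot, HP]; see [GS, Section 2]). *Let $f$ be a partially hyperbolic diffeomorphism of $\mathbb T^3$ homotopic to a linear Anosov map $A$. Then $f$ is dynamically coherent, and $A$ has three real eigenvalues with distinct moduli. There is a continuous surjection $H:\mathbb R^3\to\mathbb R^3$, commuting with integer translations, such that $H\circ f=A\circ H$. Moreover, in $\mathbb R^3$:*

1. *Each unstable leaf meets each $cs$-leaf exactly once, and each stable leaf meets each $cu$-leaf exactly once.*
2. *$H$ maps each center, $cs$- or $cu$-leaf onto a corresponding leaf of $A$. The preimage of a point is a point or a compact center arc.*

Write $v=(v^s,v^c,v^u)$ and $H=(H^s,H^c,H^u)$ in eigen-coordinates of $A$, in order of increasing modulus. The theorem has these immediate consequences.

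- **(H1)** The $cs$-leaves are the level sets of $H^u$, and the $cu$-leaves are those of $H^s$. The center leaves are the level sets of $(H^s,H^u)$.
- **(H2)** $H^c$ maps each center leaf monotonically onto $\mathbb R$. By continuity, we can orient $E^c$ so that $H^c$ is nondecreasing on all center leaves.
- **(H3)** $H^c$ is constant on stable leaves if the middle eigenvalue is expanding. It is constant on unstable leaves if that eigenvalue is contracting. Indeed, $H$ sends asymptotic orbits to asymptotic orbits.

The characteristic polynomial of $A$ has no root $\pm1$, so it is irreducible over $\mathbb Q$. Hence every line in an eigendirection is dense in $\mathbb T^3$.

For $r\in\mathbb R$, let $\pi_r(x)$ be the unique point of $\mathcal F^u(x)$ at which $H^u=r$. It depends continuously on $(x,r)$, by transversality. The restriction of $\pi_r$ to a center leaf is an unstable holonomy onto another center leaf. Put
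$$
g_x(r)=H^c(\pi_r(x)).
$$
Thus $H(\mathcal F^u(x))$ is the graph of the continuous function $g_x$ in the plane $\{v^s=H^s(x)\}$.

The class in Theorem A is closed under inversion. By Theorem 4.1 and Proposition 4.2, it therefore suffices to prove the following.

**Proposition 5.2.** *For $f$ as in Theorem A, every center-expanding $u$-lamination $\Lambda$ is the whole torus.*

Fix such a $\Lambda$.

### 5.2. Straight leaves and crossing leaves

**Lemma 5.3.** *If $g_x$ is affine for some $x\in\Lambda$, then $\Lambda=\mathbb T^3$.*

*Proof.* The set $H(\Lambda)$ is closed and invariant under $A$ and $\mathbb Z^3$. It contains a line whose direction has nonzero $u$-coordinate. The directions of the forward iterates of this line converge to the strong unstable direction of $A$. So $H(\Lambda)$ contains a line in that direction, and therefore $H(\Lambda)=\mathbb R^3$. By (H1), $\Lambda$ meets every center leaf, and Lemma 4.3(2) applies. ∎

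From now on, assume that no $g_x$ with $x\in\Lambda$ is affine. By (H3), the middle eigenvalue is then expanding, and $H^c$ is constant on stable leaves.

**Lemma 5.4.** *For every $x\in\Lambda$ there are a compact interval $I$, a constant $R'$ and a neighborhood $U$ of $x$ with the following property. For every $y\in U$ there is $r\in I$ such that $\pi_r(y)$ is joined to $\Lambda$ by a stable arc of length at most $R'$.*

*Proof.* If $g_x(r)-g_x(r-a)$ were independent of $r$ for every $a$, then $g_x-g_x(0)$ would be continuous and additive, hence linear. So there are $a,b,r_1,r_2$ with
$$
g_x(r_1)-g_x(r_1-a)<b<g_x(r_2)-g_x(r_2-a).
$$
This is an open condition on $(a,b)$. The pairs $(v^u,v^c)$ with $v\in\mathbb Z^3$ are dense in $\mathbb R^2$, because stable lines of $A$ are dense in the torus. So we may take $(a,b)=(v^u,v^c)$ for some $v\in\mathbb Z^3$.

Since $g_{x+v}(r)=g_x(r-v^u)+v^c$, the inequalities
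$$
g_{x+v}(r_1)>g_y(r_1),\qquad g_{x+v}(r_2)<g_y(r_2) \tag{5.1}
$$
hold for $y=x$. They persist for $y$ in a compact neighborhood $U$ of $x$. Let $I$ be the interval between $r_1$ and $r_2$.

Let $w(y,r)$ be the point where the stable leaf of $\pi_r(x+v)\in\Lambda$ meets the $cu$-leaf of $y$. This point varies continuously, and the stable arc joining it to $\pi_r(x+v)$ has length at most some $R'$ for $(y,r)\in U\times I$. Moreover,
$$
H(w(y,r))=(H^s(y),\,g_{x+v}(r),\,r),\qquad H(\pi_r(y))=(H^s(y),\,g_y(r),\,r).
$$
By (H1), these two points lie on one center leaf. The signed center distance between them is continuous in $r$. By (H2) and (5.1), it has opposite signs at $r_1$ and $r_2$. So it vanishes at some $r\in I$. ∎

### 5.3. Adding points to a center arc

Let $\mathcal J$ be the set of nondegenerate compact center arcs of length at most $\delta$ with a marked endpoint in $\Lambda$. Let $J\in\mathcal J$ have marked endpoint $x$, and let $J_y$ be its subarc from $x$ to $y$. We use the standard linearizing coordinate
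$$
\theta_J(y)=\lim_{n\to\infty}\frac{|f^{-n}J_y|}{|f^{-n}J|}=\frac{\int_{J_y}\rho}{\int_J\rho},
\qquad
\rho(z)=\exp\sum_{n\ge1}\big(\varphi(f^{-n}x)-\varphi(f^{-n}z)\big).
$$
By (4.1) and Hölder continuity, the series converges uniformly in $J$ and $z$. Hence $\theta_J:J\to[0,1]$ is a homeomorphism. We write $J(t)=\theta_J^{-1}(t)$. This point depends continuously on $J$.

**Lemma 5.5.** *Suppose that an iterate of $f$, or a holonomy $\pi_r$, maps $J\in\mathcal J$ onto $J'\in\mathcal J$ and respects the marked endpoints. Then it maps $J(t)$ to $J'(t)$ for every $t$.*

*Proof.* For an iterate, this follows from the limit defining $\theta_J$.

For a holonomy, write $y'=\pi_r(y)$ and $c_n=\|Df^{-n}|_{E^c(x)}\|$. For $y\in J$, bounded distortion along unstable leaves, domination, and the uniform convergence of the series give
$$
d(f^{-n}y,f^{-n}y')=O\big(\|Df^{-n}|_{E^u(y)}\|\big)=O\big(\sigma^n\|Df^{-n}|_{E^c(y)}\|\big)=O(\sigma^nc_n).
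$$
For fixed $y\ne x$, the length $|f^{-n}J_y|$ is comparable to $c_n$. Thus the chords of $f^{-n}J_y$ and $f^{-n}J'_{y'}$ differ in length by $o(|f^{-n}J_y|)$.

Both arcs have length tending to zero and are tangent to the uniformly continuous line field $E^c$. So for each of them the ratio of length to chord tends to $1$. It follows that $|f^{-n}J'_{y'}|/|f^{-n}J_y|\to1$. Applying this to $y$ and to the unmarked endpoint gives $\theta_{J'}(y')=\theta_J(y)$. ∎

**Lemma 5.6.** *Some arc of $\mathcal J$ is contained in $\Lambda$.*

*Proof.* Let $\mathcal J_0$ consist of the arcs in $\mathcal J$ of length at least $\delta/\max\|Df\|$. It is compact modulo integer translations. By (4.1), the forward iterates of any $J\in\mathcal J$ eventually have length greater than $\delta$. Let $k(J)+1$ be the first time this happens. Then $f^{k(J)}J\in\mathcal J_0$, and $k(J)\to\infty$ as $|J|\to0$.

We claim that for every finite $F\subset[0,1]$ there is $J\in\mathcal J_0$ with $J(F)\subset\Lambda$. This is trivial when $F$ is empty. Suppose that $J(F)\subset\Lambda$, and let $t\in[0,1]$. We add $t$ to $F$ in three steps.

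*Shrink.* The arcs $J_n=f^{-n}J$ have lengths tending to zero. By Lemma 5.5, $J_n(F)\subset\Lambda$ for large $n$. After integer translations and passing to a subsequence, they converge to a point $x\in\Lambda$.

*Slide.* Apply Lemma 5.4 at $x$ with $y=J_n(t)$. It gives $r_n\in I$ such that $\pi_{r_n}(J_n(t))$ is at stable distance at most $R'$ from $\Lambda$. Put $J_n'=\pi_{r_n}(J_n)$. Since $I$ is compact, $|J_n'|\to0$. Since $\Lambda$ is a union of unstable leaves, $J_n'\in\mathcal J$ for large $n$. By Lemma 5.5, $J_n'(F)\subset\Lambda$, and $J_n'(t)$ is at stable distance at most $R'$ from $\Lambda$.

*Expand.* Put $J_n''=f^{k(J_n')}J_n'\in\mathcal J_0$. By Lemma 5.5 again,
$$
J_n''(F)\subset\Lambda,\qquad d(J_n''(t),\Lambda)\le CR'\sigma^{k(J_n')}\longrightarrow0.
$$
Any limit of the arcs $J_n''$ proves the claim for $F\cup\{t\}$.

The closed sets $\{J\in\mathcal J_0:J(t)\in\Lambda\}$, for $t\in[0,1]$, thus have the finite intersection property. An arc in their intersection is contained in $\Lambda$. ∎

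### 5.4. End of the proof of Theorem A

The unstable leaves through the arc of Lemma 5.6 lie in $\Lambda$ and cover an open subset of a $cu$-leaf. By Lemma 4.3(1), $\Lambda=\mathbb T^3$. Together with Lemma 5.3, this proves Proposition 5.2, and hence Theorem A. ∎

## 6. Time-one maps and skew products: Proofs of Theorems B and C

### 6.1. Two common properties

**Theorem 6.1** ([HPS, Mar]; [BPW] for accessibility). *Every diffeomorphism $f$ sufficiently $C^1$-close to $X_1$ is partially hyperbolic, accessible and dynamically coherent. Its center foliation is homeomorphic to the orbit foliation of the geodesic flow. Moreover, $f(x)=\psi_{\tau(x)}(x)$, where $\psi$ is a unit-speed flow along the center leaves and $\tau>0$ is continuous.*

In the settings of Theorems B and C, volume is therefore ergodic, by Theorem 4.1. Two further properties hold in both settings, and they are unchanged by inverting $f$.

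- **(P1)** The union of the center leaves through a compact invariant set $\Lambda$ is compact.
- **(P2)** Some compact center leaf has iterates of bounded length.

For a circle bundle both are immediate. Near $X_1$, the orbit of each point runs along its entire center leaf with steps of length at most $\max\tau$. So the union in (P1) is $\bigcup_{0\le t\le\max\tau}\psi_t(\Lambda)$, which is compact. A closed geodesic gives an invariant compact center leaf, which proves (P2).

### 6.2. Proofs of Theorems B and C

Suppose that $f$ has no nonhyperbolic ergodic measure. By Proposition 4.2, after inverting $f$ if necessary, there is a center-expanding $u$-lamination $\Lambda$.

The union of the center leaves through $\Lambda$ is invariant, and it is compact by (P1). It contains an open subset of a $cu$-leaf, because $\Lambda$ contains an unstable disk. By Lemma 4.3(1), this union is $M$.

Thus $\Lambda$ meets every center leaf, and Lemma 4.3(2) gives $\Lambda=M$. The center is then uniformly expanded everywhere, which contradicts (P2). ∎
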